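\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry,esint}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\rmH}{{\rm H}}
\newcommand{\Hper}{H^1_{\rm per}}
\newcommand{\avg}{\fint_{\Sone}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Div}{div}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Planar loops with prescribed curvature without Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract:} We give a short proof of a theorem of Cora and Musina on closed planar curves with prescribed continuous curvature. The proof needs no rate of convergence of the curvature at infinity.}

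\section{Introduction}

Given a continuous function $\rmH:\R^2\to\R$, an {\em $\rmH$-loop} is a nonconstant map $u\in C^2(\Sone,\R^2)$ such that
\begin{equation}
\label{eq:problem}
u''=|u'|\,\rmH(u)\,iu'.
\end{equation}
Such a map has constant speed, and describes a closed curve whose curvature is given by $\rmH$.

The existence question goes back to \cite{BCG}, and the answer can be negative \cite{KL}. Cora and Musina \cite{CM} approached it through the quantity
$$
N_\rmH:=\frac1{\sqrt{4\pi}}\,\|\nabla\rmH\cdot z\|_{2}.
$$
Here $\nabla\rmH\cdot z$ is the distribution $f\mapsto-\int_{\R^2}\rmH\,\Div(f(z)z)\,dz$, and $N_\rmH=\infty$ if it does not belong to $L^2(\R^2)$. Their main result \cite[Theorem 1.1]{CM} gives an $\rmH$-loop when $N_\rmH<1$, $\rmH(z)-1=o(|z|^{-1})$ at infinity, and $\rmH\ge1$ on some disc of radius $2(1+N_\rmH)$. We prove it in the following stronger form.

\begin{Theorem}
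\label{T:main}
An $\rmH$-loop exists for every $\rmH\in C^0(\R^2)$ such that

\smallskip

$(H_1)$~~$N_\rmH<1$,

\smallskip

$(H_2)$~~$\rmH(z)\to1$ as $|z|\to\infty$,

\smallskip

$(H_3)$~~$\rmH\ge1$ on the disc of radius $2$ about some point $p\in\R^2$.
\end{Theorem}

We first place this statement among the earlier ones. Loops are critical points of an energy $E=L+A$, the sum of a length term and a weighted area term. The main obstacle is to bound $L$ along approximate critical points. Musina \cite{Mu} does so for $C^1$ curvatures, under a pointwise condition on $\nabla\rmH\cdot z$ (see the Appendix). Caldiroli and Capietto \cite{CC} impose neither a condition on $\nabla\rmH\cdot z$ nor a rate at infinity, but they obtain $\lambda\rmH$-loops only for almost every $\lambda$. The only earlier proof of \cite[Theorem 1.1]{CM} known to us is the original one.

From that proof we keep the mountain pass scheme, the comparison with concentric circles at the threshold $\frac12$, and the inequality
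\begin{equation}
\label{eq:key}
2E(u)-dE(u)u\ge(1-N_\rmH)L(u).
\end{equation}
Three changes make the rest of it unnecessary.

First, (\ref{eq:key}) is reached in \cite{CM} through a Hilbert space adapted to the operator $z\cdot\nabla$, a commutator identity, a density theorem, Hardy's inequality, and an estimate on winding numbers based on integral currents. We notice instead that $dA(u)u-2A(u)$ is the flux across $u$ of a {\em continuous} vector field with divergence $\nabla\rmH\cdot z$. Mollifying the loop turns this flux into the value of the distribution $\nabla\rmH\cdot z$ on a test function, to which the definition of $N_\rmH$ applies directly. This is done in Sections \ref{S:flux} and \ref{S:area}.

Second, the main step in \cite{CM} is a description of all Palais--Smale sequences. The rate $o(|z|^{-1})$ serves there to control the term $dE(u_n)u_n$ in (\ref{eq:key}). But one sequence is enough and, by an idea of Cerami \cite{Ce}, it can be chosen so that this term tends to zero. Then (\ref{eq:key}) bounds its length at once.

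Third, we use a single comparison path, which stays in the closure of the disc in $(H_3)$. As in \cite{CC}, the mountain pass level is positive just because $\rmH$ is bounded. Thus no integrability of $\rmH-1$ is ever needed. These last two points are the subject of Section \ref{S:energy}.

Apart from basic facts on $H^1(\Sone)$, we quote two classical results: the sharp Sobolev inequality for test functions and the mountain pass theorem. Each is stated where it is used.

{\small
\paragraph{Notation.}
We identify $\R^2$ with $\mathbb C$, and functions on $\Sone$ with $2\pi$-periodic functions of $\theta$. The dot is the Euclidean scalar product, $\D_r(p)$ is the open disc of radius $r$ about $p$, and $\|\cdot\|_q$ is the norm in $L^q(\R^2)$. We write $\avg=\frac1{2\pi}\int_0^{2\pi}$. The Hilbert space $\Hper:=H^1(\Sone,\R^2)$ carries the norm
$$
\|u\|^2=L(u)^2+|\overline u|^2,\qquad L(u):=\Big(\avg|u'|^2\,d\theta\Big)^{\frac12},\qquad \overline u:=\avg u\,d\theta.
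$$
It embeds compactly into $C^0(\Sone,\R^2)$, and $\R^2\subset\Hper$ stands for the constant maps. Wirtinger's inequality $\avg|u-\overline u|^2\,d\theta\le L(u)^2$ gives
\begin{equation}
\label{eq:W}
\avg|u-\overline u|\,|u'|\,d\theta\le L(u)^2,\qquad \avg|u|^2\,d\theta\le\|u\|^2.
\end{equation}
}

\section{The Sobolev inequality and the flux across a loop}
\label{S:flux}

The sharp Sobolev inequality in the plane \cite{FF,Ma} states that
\begin{equation}
\label{eq:Sob}
\sqrt{4\pi}\,\|f\|_2\le\|\nabla f\|_1\qquad\text{for all }f\in C^\infty_c(\R^2).
\end{equation}
It is the usual isoperimetric inequality, integrated over the level sets of $|f|$.

\begin{Lemma}
\label{L:flux}
Let $X\in C^0(\R^2,\R^2)$ have distributional divergence in $L^2(\R^2)$. Then
$$
\Big|\avg X(u)\cdot iu'\,d\theta\Big|\le\frac{\|\Div X\|_2}{\sqrt{4\pi}}\,L(u)\qquad\text{for all }u\in\Hper.
$$
\end{Lemma}

\proof
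Let $\rho_\eps\ge0$ be standard mollifiers. The vector field
$$
V_\eps(z):=\avg\rho_\eps(z-u(\theta))\,iu'(\theta)\,d\theta
$$
is smooth, has compact support, and satisfies $\|V_\eps\|_1\le\avg|u'|\,d\theta\le L(u)$. Since $u$ is periodic,
$$
{\rm curl}\,V_\eps(z)=\avg\nabla\rho_\eps(z-u)\cdot u'\,d\theta=-\avg\frac{d}{d\theta}\big[\rho_\eps(z-u)\big]\,d\theta=0.
$$
Hence $V_\eps=\nabla f_\eps$ for a smooth function $f_\eps$, which is constant outside a large disc. Subtracting that constant we have $f_\eps\in C^\infty_c(\R^2)$, and (\ref{eq:Sob}) yields
\begin{equation}
\label{eq:test}
\Big|\int_{\R^2}X\cdot V_\eps\,dz\Big|=\Big|\int_{\R^2}f_\eps\Div X\,dz\Big|\le\|\Div X\|_2\,\|f_\eps\|_2\le\frac{\|\Div X\|_2}{\sqrt{4\pi}}\,L(u).
\end{equation}
By Fubini's theorem and the continuity of $X$, the first integral tends to $\avg X(u)\cdot iu'\,d\theta$ as $\eps\to0$.
\QED

Up to a constant factor, $f_\eps$ is the mollified winding number of $u$. The lemma is thus a dual form of the Banchoff--Pohl inequality \cite{BP}, which is known to follow from the Sobolev inequality \cite{Ho}. Passing from closed curves to integrable vector fields is also a familiar device, see \cite{BVS}.

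\section{The area functional}
\label{S:area}

For $\rmH\in C^0(\R^2)$ and $u\in\Hper$ we set
$$
Q(z):=z\int_0^1\rmH(sz)\,s\,ds,\qquad A(u):=\avg Q(u)\cdot iu'\,d\theta.
$$
The next lemma is known, see \cite[Section 3]{CM}; we include its proof.

\begin{Lemma}
\label{L:area}
One has $\Div Q=\rmH$ in the sense of distributions, and $A\in C^1(\Hper)$. Moreover, for all $u,v,\f\in\Hper$ and $q\in\R^2$,
\begin{gather}
\label{eq:dA}
dA(u)\f=\avg\rmH(u)\,\f\cdot iu'\,d\theta,\\
\label{eq:cone}
A(q+v)=\int_0^1s\,ds\avg\rmH(q+sv)\,v\cdot iv'\,d\theta.
\end{gather}
\end{Lemma}

\proof
Let $\rmH$ be smooth. Then $\Div Q=\int_0^1\frac d{ds}[s^2\rmH(sz)]\,ds=\rmH$, the functional $A$ is of class $C^1$, and an integration by parts gives
$$
dA(u)\f=\avg\big[(dQ(u)\f)\cdot iu'-(dQ(u)u')\cdot i\f\big]\,d\theta.
$$
This is (\ref{eq:dA}), because $(B\xi)\cdot i\eta-(B\eta)\cdot i\xi=({\rm tr}\,B)\,\xi\cdot i\eta$ for every $2\times2$ matrix $B$.

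In general, take smooth functions $\rmH_k\to\rmH$ locally uniformly. Then $Q_k\to Q$ locally uniformly, so $\Div Q=\rmH$. Also, $A_k$ converges to $A$ and $dA_k$ converges to the right side of (\ref{eq:dA}), uniformly on bounded subsets of $\Hper$. Hence $A\in C^1(\Hper)$ and (\ref{eq:dA}) holds.

Finally, $A(q)=0$, so $A(q+v)=\int_0^1dA(q+sv)v\,ds$. This is (\ref{eq:cone}).
\QED

\begin{Lemma}
\label{L:key}
If $N_\rmH<\infty$, then $|dA(u)u-2A(u)|\le N_\rmH L(u)$ for all $u\in\Hper$.
\end{Lemma}

\proof
By (\ref{eq:dA}) we have $dA(u)u-2A(u)=\avg X(u)\cdot iu'\,d\theta$, where $X(z):=\rmH(z)z-2Q(z)$ is continuous. Since $\Div Q=\rmH$, every $f\in C^\infty_c(\R^2)$ satisfies
\begin{equation}
\label{eq:divX}
\int_{\R^2}X\cdot\nabla f\,dz=\int_{\R^2}\rmH\,(z\cdot\nabla f+2f)\,dz=\int_{\R^2}\rmH\,\Div(f(z)z)\,dz.
\end{equation}
Thus $\Div X=\nabla\rmH\cdot z$, and Lemma \ref{L:flux} applies.
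\QED

\section{The energy functional and proof of Theorem \ref{T:main}}
\label{S:energy}

Let $\rmH$ be as in Theorem \ref{T:main}, so that $m:=\|\rmH\|_\infty\in[1,\infty)$. The energy $E:=L+A$ is continuous on $\Hper$ and of class $C^1$ on $\Hper\setminus\R^2$, where
\begin{equation}
\label{eq:dE}
dE(u)\f=\frac1{L(u)}\avg u'\cdot\f'\,d\theta+\avg\rmH(u)\,\f\cdot iu'\,d\theta.
\end{equation}
Since $dE(u)u=L(u)+dA(u)u$, Lemma \ref{L:key} proves (\ref{eq:key}) for every nonconstant $u$. Using (\ref{eq:W}) in (\ref{eq:cone}), with $q=\overline u$ and $v=u-\overline u$, and in (\ref{eq:dE}), we also get
\begin{equation}
\label{eq:bounds}
|E(u)-L(u)|\le\frac m2L(u)^2\quad\text{on }\Hper,\qquad \|dE(u)\|\le1+mL(u)\quad\text{on }\Hper\setminus\R^2.
\end{equation}

We need the following form of the mountain pass theorem. It is a standard consequence of Cerami's method \cite{Ce}. We deduce it from the classical form by composing with a dilation, in the spirit of \cite{Je}.

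\begin{Lemma}
\label{L:mp}
Let $J$ be a $C^1$ functional on a real Hilbert space $Y$, and let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to Y$ joining two given points $y_0,y_1$. Assume that
$$
b:=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}J(\gamma(t))>\max\{J(y_0),J(y_1)\}.
$$
Then there is a sequence $u_n\in Y$ such that $J(u_n)\to b$, $dJ(u_n)\to0$ and $dJ(u_n)u_n\to0$.
\end{Lemma}

\proof
Without the last conclusion, this is the classical theorem, see \cite{AR} and \cite[Theorems 2.8 and 2.9]{Wi}. The map $\Phi(w):=e^{\|w\|^2}w$ is a $C^1$ homeomorphism of $Y$. So $I:=J\circ\Phi$ has the same level $b$ between $\Phi^{-1}(y_0)$ and $\Phi^{-1}(y_1)$, and the classical theorem gives $w_n$ with $I(w_n)\to b$ and $\nabla I(w_n)\to0$.

For $u=\Phi(w)$ and $g:=e^{\|w\|^2}\nabla J(u)$ we have $\nabla I(w)=g+2\langle g,w\rangle w$ and $\langle g,w\rangle=dJ(u)u$. Therefore
$$
\|\nabla I(w)\|^2\ge\|g\|^2+4\langle g,w\rangle^2\ge\|dJ(u)\|^2+4\,(dJ(u)u)^2,
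$$
and we can take $u_n=\Phi(w_n)$.
\QED

\subsection{Proof of Theorem \ref{T:main}}

Put $\omega_r(\theta):=p+re^{i\theta}$. If $\rmH\equiv1$ on $\D_1(p)$, then $\omega_1$ is an $\rmH$-loop, so we exclude this case. Let $\Gamma$ be the set of continuous paths in $\Hper$ from $\omega_0$ to $\omega_2$, and let
$$
c:=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t)).
$$

\paragraph{Step 1:} {\em One has $E(\omega_2)\le E(\omega_0)=0<c<\frac12$.}\\
By (\ref{eq:cone}) and $(H_3)$,
$$
E(\omega_r)=r-\frac1{2\pi}\int_{\D_r(p)}\rmH\,dz\le r-\frac{r^2}2\le\frac12\qquad\text{for }0\le r\le2.
$$
In particular $E(\omega_2)\le0$. The first inequality is strict for $r=1$, and the second one is strict for $r\neq1$. Hence $c\le\max_{0\le r\le 2}E(\omega_r)<\frac12$. Along any path in $\Gamma$ the function $L$ goes from $0$ to $2$, so it takes the value $\frac1m$. At that point $E\ge\frac1{2m}$ by (\ref{eq:bounds}). Thus $c\ge\frac1{2m}$.

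\paragraph{Step 2:} {\em There are $u_n\in\Hper\setminus\R^2$ with $E(u_n)\to c$, $dE(u_n)\to0$ and $dE(u_n)u_n\to0$.}\\
The functional $J:=E|E|$ is of class $C^1$ on the whole of $\Hper$. Indeed, (\ref{eq:bounds}) gives $J(q+\f)=O(\|\f\|^2)$ as $\f\to0$, for each $q\in\R^2$, so that $dJ(q)=0$. Off the constants, $dJ=2|E|\,dE$ is continuous, and by (\ref{eq:bounds}) it tends to $0$ as $L\to0$.

By Step 1, Lemma \ref{L:mp} applies to $J$, with $b=c^2$. The resulting sequence satisfies $E(u_n)\to c>0$. So for large $n$ the map $u_n$ is nonconstant and $dE(u_n)=dJ(u_n)/(2E(u_n))$, which proves the claim.

\paragraph{Step 3:} {\em A subsequence of $u_n$ is bounded in $\Hper$.}\\
By (\ref{eq:key}) and Step 2,
$$
(1-N_\rmH)L(u_n)\le2c+o(1).
$$
Since $N_\rmH<1$, we may assume that $L(u_n)\to\ell<\infty$. Here $\ell>0$, by (\ref{eq:bounds}) and because $c>0$. The maps $v_n:=u_n-\overline u_n$ are then bounded in $\Hper$, hence uniformly bounded.

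Suppose that $|\overline u_n|\to\infty$ along a subsequence. By $(H_2)$, $\rmH(\overline u_n+sv_n)\to1$ uniformly in $s\in[0,1]$ and in $\theta$. Setting $a_n:=\avg v_n\cdot iv_n'\,d\theta$, we read from (\ref{eq:cone}) and (\ref{eq:dE}) that
$$
E(u_n)=\ell+\tfrac12a_n+o(1),\qquad dE(u_n)v_n=\ell+a_n+o(1).
$$
The left sides tend to $c$ and to $0$. Hence $a_n\to-\ell$ and $c=\frac\ell2$. But $|a_n|\le L(u_n)^2$ by (\ref{eq:W}), so $\ell\le\ell^2$. This gives $\ell\ge1$ and $c\ge\frac12$, against Step 1. Therefore $\overline u_n$ is bounded too.

\paragraph{Step 4:} {\em A subsequence of $u_n$ converges to an $\rmH$-loop.}\\
By Step 3 we may assume that $u_n\to u$ weakly in $\Hper$ and uniformly. From (\ref{eq:dE}) we obtain
$$
0=\lim_{n\to\infty}dE(u_n)(u_n-u)=\frac{\ell^2-L(u)^2}{\ell}.
$$
Thus $L(u)=\ell>0$, the convergence is strong, and $dE(u)=0$. This means that $u''=\ell\,\rmH(u)iu'$ in the weak sense. The right side is in $L^2$, so $u'$ is continuous, and the equation then shows that $u\in C^2$. Finally, $u''\cdot u'=0$, so $|u'|$ is constant and equals $L(u)=\ell$. Hence $u$ is a nonconstant solution to (\ref{eq:problem}).
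\QED

\appendix

\section{Appendix. Final remarks}

The existence theorem in \cite[Theorem 2.5]{Mu} concerns curvatures $\rmH\in C^1(\R^2)$ with
$$
M_\rmH:=\sup_{z\in\R^2}|z|\,|\nabla\rmH(z)\cdot z|<1.
$$
Neither of the conditions $M_\rmH<1$ and $N_\rmH<1$ implies the other \cite[Claim 1]{CM}. The proof above covers both.

\begin{Corollary}
Theorem \ref{T:main} remains true if $(H_1)$ is replaced by the existence of $\kappa<1$ such that
\begin{equation}
\label{eq:kappa}
\Big|\int_{\R^2}\rmH\,\Div(f(z)z)\,dz\Big|\le\kappa\,\|\nabla f\|_1\qquad\text{for all }f\in C^\infty_c(\R^2).
\end{equation}
This condition holds if $N_\rmH<1$, and also if $\rmH\in C^1(\R^2)$ and $M_\rmH<1$.
\end{Corollary}

\proof
Take $X$ as in Lemma \ref{L:key}. By (\ref{eq:divX}) and (\ref{eq:kappa}), the left side of (\ref{eq:test}) is at most $\kappa L(u)$. So (\ref{eq:key}) holds with $\kappa$ in place of $N_\rmH$, and $(H_1)$ was used only through (\ref{eq:key}).

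If $N_\rmH<1$, take $\kappa=N_\rmH$ and use (\ref{eq:Sob}). If $M_\rmH<1$, the left side of (\ref{eq:kappa}) is at most $M_\rmH\int_{\R^2}|f|\,|z|^{-1}dz$. This does not exceed $M_\rmH\|\nabla f\|_1$, because $\int_0^\infty|f|\,dr\le\int_0^\infty r|\partial_rf|\,dr$ on each ray from the origin.
\QED

We do not recover the additional information in \cite{Mu} and \cite{CM}, namely the minimality of the loop and the description of all Palais--Smale sequences. Neither is needed for existence.

\end{document}
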